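# Limit laws for the conditioning of random polytopes and matrices, and the smoothed complexity of Frank-Wolfe methods

Claude

*Autonomous unpublished manuscript*

**Abstract.** The standard linear convergence rates of Frank-Wolfe methods depend on condition measures of the feasible polytope. Rademacher and Shu showed that, for the convex hull of $n$ Gaussian points in $\mathbb R^d$ with $d/n\to\delta\in(0,1)$, these measures are exponentially small with at least constant probability. We find their limit distributions. After explicit normalizations, the vertex-facet distance, the facial distance (pyramidal width) and the minwidth all converge to a standard exponential variable. The main step is a law of large numbers for the number of facets. The same argument gives the limit law of the smallest singular value among all square submatrices of a Gaussian matrix. Finally, we show that this ill-conditioning does not force slow convergence: the away-step method and Wolfe's method have probabilistic polynomial smoothed complexity on every polytope given as a convex hull.

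## 1 Introduction

Frank-Wolfe methods (FWMs) minimize a smooth convex function $f$ over a polytope $P=\operatorname{conv}(A)$, $A=\{A_1,\dots,A_n\}\subseteq\mathbb R^d$, by solving a sequence of linear problems. A representative example is the away-step method. It starts at one of the $A_i$, stores the current point as a convex combination $x=\sum_i\beta_iA_i$, and repeats the following steps.

1. Let $s$ minimize $\nabla f(x)\cdot A_i$ over all $i$, and let $v$ maximize it over the $i$ with $\beta_i>0$.
2. Of the directions $A_s-x$ and $x-A_v$, take the one with the smaller inner product with $\nabla f(x)$.
3. Minimize $f$ along this direction, keeping the weights nonnegative.

Wolfe's method [W76] is a finite variant for $f(x)=\|x\|^2/2$. We recall it in Section 6.

### 1.1 Our contributions and related work

For strongly convex $f$, the rate of linear convergence is controlled by the ratio of one of the following quantities to $\operatorname{diam}(P)$:

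- $\operatorname{minwidth}(A)$, the least width of a subset of $A$ with at least two points, measured in its affine hull [LJ15];
- the facial distance $\Phi(P)=\min_F\operatorname{dist}(F,\operatorname{conv}(\operatorname{vertices}(P)\setminus F))$ over nonempty proper faces $F$, which equals the pyramidal width [LJ15, PR19];
- the vertex-facet distance $\operatorname{vf}(P)=\min_F\operatorname{dist}(\operatorname{aff}F,\operatorname{vertices}(P)\setminus F)$ over facets $F$ [BS17].

Rademacher and Shu [RS20, Theorem 1.3] proved that for standard Gaussian points with $d/n\to\delta\in(0,1)$ one has $\operatorname{vf}(P)\le c^d$ with probability at least $c'$, for some unspecified $c,c'\in(0,1)$. The other two measures are no larger. We are not aware of a later improvement.

Our main theorem gives the exact asymptotic distributions. Let $\varphi$ and $\Psi$ be the standard Gaussian density and distribution function. Let $t>0$ be the unique solution of
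$$d\,t\,\Psi(t)=(n-d)\varphi(t).\tag{1}$$
The expected number of facets satisfies
$$\bar f:=\mathbb E f_{d-1}(P)\sim\frac{2}{\sqrt{1+t^2/(1-\delta)}}\binom nd\Psi(t)^{n-d}e^{-dt^2/2}.\tag{2}$$
Throughout, $E$ is an exponential random variable with mean one, and $\Rightarrow$ denotes convergence in distribution.

**Theorem 1.1.** *Let $A_1,\dots,A_n$ be iid standard Gaussian vectors in $\mathbb R^d$, with $n\to\infty$ and $d/n\to\delta\in(0,1)$. Then:*

1. *$f_{d-1}(P)/\bar f\to1$ in probability.*
2. *$\bigl(t\,d\,\bar f\,\Phi(P),\ \ 2t\sqrt{\pi\log d}\;\bar f\operatorname{vf}(P)\bigr)\Rightarrow(E,E)$, with the same variable in both coordinates.*
3. *$\dfrac{d}{\sqrt{2\pi}}\dbinom n{d+1}\operatorname{minwidth}(A)\Rightarrow E$.*

Since $\operatorname{diam}(P)/\sqrt{2d}\to1$ in probability, this also gives the limit laws of the condition numbers. For example, when $n=2d$, both $\Phi$ and $\operatorname{vf}$ are $(2.44\ldots)^{-d+o(d)}$ with probability tending to one, while the minwidth is $4^{-d+o(d)}$.

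The growth of $\bar f$ was studied in [BLR18], and its exponential rate in our regime was found by Leroux and Rademacher [LR23]. Hug and Reitzner [HR05] bounded the variance of the number of facets in fixed dimension, and [LR23] estimates the expected number of pairs of disjoint facets when $n=2d$. Part 1 requires control of pairs with every possible overlap.

Our second result concerns the matrix with columns $A_i$, which we also call $A$.

**Theorem 1.2.** *Under the same assumptions,*
$$\sqrt d\binom nd\min_{|S|=d}\sigma_{\min}(A_S)\Rightarrow E.$$

Exponential upper and lower bounds with different bases appear in [RS20]. Shmalo [S26] found the exponential rate, which was extended to other entry distributions in [YWS26, WHY26]. For $n=2d-1$, Häggblom [H26] identified the scale $1/(\sqrt d\binom nd)$ up to arbitrary diverging factors. Theorem 1.2 gives the limit distribution for every aspect ratio.

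Rademacher and Shu proved polynomial smoothed complexity of FWMs on simplices and left general polytopes open. The smoothed complexity of Wolfe's method, which is exponential in the worst case, was also raised in [DHR20]. Our third result gives polynomial bounds in the probabilistic sense used in [RS20].

**Theorem 1.3.** *Let $n\ge2$ and $d\ge1$ be arbitrary. Let $A_1,\dots,A_n$ be independent Gaussian vectors with means of norm at most $1$ and covariance $\sigma^2I_d$. Fix a $\mu$-strongly convex $f:\mathbb R^d\to\mathbb R$ with $L$-Lipschitz gradient, and let $\eta\in(0,1)$. With probability at least $1-\eta$:*

1. *The away-step method satisfies $f(x_k)-f^*\le(1-\kappa)^{k/2}(f(x_0)-f^*)$ for all $k$, where $f^*=\min_Pf$ and $1/\kappa\le\operatorname{poly}(n,d,1/\sigma,1/\eta,L/\mu)$.*
2. *Wolfe's method finds the exact minimum norm point of $P$ in $\operatorname{poly}(n,d,1/\sigma,1/\eta)$ steps.*

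We do not optimize these polynomials, and we make no claim about expected running time or about the pairwise variant.

The idea of the proof of Theorem 1.1 is as follows. The polytope is badly conditioned when $d+1$ points lie very near a supporting hyperplane. As in [RS20], we detect such sets by deleting a point and asking whether it falls in a narrow band around a facet of the remaining points. Instead of selecting a separated subfamily of facets, we bound the second moment over all typical facets, with the sharp constant (Section 3). This gives a law of large numbers for nearly degenerate sets, and an exponentially small resampling of $A$ turns it into a limit law (Section 4). Small perturbations were used for a similar purpose by Subag and Zeitouni [SZ17] in the study of spin glasses.

## 2 Preliminaries

### 2.1 Notations

In Sections 2–5 the assumptions of Theorem 1.1 hold, and $c,C$ are positive constants depending only on $\delta$. "W.h.p." means with probability tending to one. A quantity is *tiny* if it is $O(e^{-cn})$, uniformly in the index sets involved. W.h.p. $\|A\|\le n$. We set
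$$\gamma=n^{-10},\qquad q_0=n^{-2/5},\qquad m=\varphi/\Psi,\qquad Z(h)=\varphi(h)+h\Psi(h).$$

Let $\varphi_q$ and $\Psi_q$ be the joint density and distribution function of two standard Gaussians with correlation $q$. Recall that $\partial_q\Psi_q=\varphi_q$. We always write $r=\sqrt{1-q^2}$.

Let $\bar\chi_i=\sqrt2\,\Gamma(\frac{i+1}2)/\Gamma(\frac i2)$ be the mean of a $\chi_i$ variable. Then $\bar\chi_i\le\sqrt i$ and $i/\bar\chi_i^2=1+\frac1{2i}+O(i^{-2})$.

### 2.2 The two smallest singular values

**Lemma 2.1.** *Let $\sigma\le\sigma'$ be the two smallest singular values of a $d\times d$ standard Gaussian matrix. The density of $\sigma$ at $s$ lies between $\bar\chi_d(1-ds^2)$ and $\bar\chi_d$. Also, $\mathbb P(\sigma\le s,\ \sigma'\le\gamma)\le d^{3/2}s\gamma^2$.*

*Proof.* By the Wishart density formula [E88], the joint density of the singular values $s_1\ge\dots\ge s_{d-1}\ge s$ is
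$$\bar\chi_d\,e^{-s^2/2}\prod_{i<d}(1-s^2/s_i^2)$$
times the joint density, at $(s_1,\dots,s_{d-1})$, of the singular values of a $(d-1)\times(d+1)$ standard Gaussian matrix. For the latter matrix, the mean of the inverse Wishart distribution gives $\mathbb E\sum_is_i^{-2}=d-1$. The first claim follows from $\prod_i(1-x_i)_+\ge1-\sum_ix_i$, and the second from Markov's inequality. ∎

### 2.3 Expected number of facets

The centroid of $d$ Gaussian points is independent of the direction of their affine hull. So the signed distance of this hull from the origin, with a random orientation, is $N(0,1/d)$. This gives the known formula (see [LR23])
$$\bar f=C_d\binom nd\int\varphi(h)^d\Psi(h)^{n-d}\,dh,\qquad C_d=2\sqrt d\,(2\pi)^{(d-1)/2}.$$

Let $g$ be the probability density proportional to the integrand. Then $(\log g)''\in[-n,-d]$. By (1) the mode is $t$, and $(\log g)''(t)=-d(1+t^2/(1-d/n))$. Laplace's method gives (2), and $g$ has mass at most $e^{-c\log^2n}$ outside
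$$I=[\,t-\log n/\sqrt n,\ t+\log n/\sqrt n\,].$$

Equation (1) also says that $\varphi(t)/Z(t)=d/n$, so $\binom nd\varphi(t)^d(t\Psi(t))^{n-d}\ge Z(t)^n/(n+1)$. Since $t$ has a positive limit and $Z(h)>\max(h,\varphi(0))$ for $h>0$, we get
$$\bar f\ge n^{-C}C_d\,Z(t)^nt^{d-n}\ge e^{cn}.\tag{3}$$

### 2.4 Three families of hyperplanes

We treat three models together. In each, certain sets $S\subseteq[n]$ of size $d'$ are called *walls*. A wall determines a hyperplane $H_S=\{x:u_S\cdot x=h_S\}$ with $\|u_S\|=1$.

- **Facet model:** $d'=d$, the walls are the facets of $P$, $H_S=\operatorname{aff}A_S$, and $u_S$ is the outer normal.
- **Affine model:** $d'=d$, every $d$-set is a wall, and $H_S=\operatorname{aff}A_S$.
- **Linear model:** $d'=d-1$, every $(d-1)$-set is a wall, and $H_S=\operatorname{span}A_S$.

In the last two models the sign of $u_S$ is random, and we put $t=0$, also in the definition of $I$. Let $W$ be the expected number of walls. In all cases $W\ge e^{cn}$.

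For an index set $S$, let $M_S$ be the map $\beta\mapsto\sum_{i\in S}\beta_iA_i$. Its domain is $\mathbb R^S$ in the linear model and $\{\beta\in\mathbb R^S:\sum_i\beta_i=0\}$ otherwise. In orthonormal bases it is a standard Gaussian matrix. In the first two models it is independent of the centroid of $A_S$.

A wall is *regular* if
$$h_S\in I,\qquad\sigma_{\min}(M_S)\ge\gamma,\qquad\operatorname{dist}(A_i,H_S)\ge\gamma\quad\text{for all }i\notin S.$$
Being a wall is independent of the singular values of $M_S$. Given that $S$ is a wall with $h_S\in I$, the distances above have bounded densities. Hence, applying Lemma 2.1 to a square submatrix of $M_S$,
$$\mathbb E\,\#\{\text{walls that are not regular}\}=O(n^{-9})\,W.\tag{4}$$

## 3 Pairs of random hyperplanes

In this section we bound the second moment of the number of regular walls and show that almost all pairs have nearly orthogonal normals. We begin with the inequality that makes this possible for every $\delta$.

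**Lemma 3.1.** *For $h>0$ and $|q|<1$, put $a=\sqrt{(1-q)/(1+q)}$ and*
$$K(q,h)=r\,\varphi_q(h,h)+2\sqrt r\,h\,\varphi(h)\Psi(ah)+h^2\Psi_q(h,h).$$
*Then $K(q,h)\le Z(h)^2-\tfrac12h\varphi(h)(1-\Psi(h))\,q^2$.*

*Proof.* Let $w=\sqrt r$. We have $K(0,h)=Z(h)^2$ and
$$r\varphi_q(h,h)=\varphi(h)\varphi(ah)=\tfrac1{2\pi}e^{-h^2/(1+q)},\qquad a'=-\frac1{(1+q)w^2}.$$
On differentiating, three of the terms form a square:
$$\partial_qK=h^2\varphi(h)\varphi(ah)\Bigl(\frac1{1+q}-\frac1w\Bigr)^2+2w'h\varphi(h)\Psi(ah).$$
Equivalently,
$$\frac{\partial_qK}{h\varphi(h)}=-\Theta(q)\,\partial_q\Psi(ah)+2w'\Psi(ah),\qquad\Theta(q)=\frac{(1+q-w)^2}{1+q}.$$
Note that $\partial_q\Psi(ah)\le0$ and $\Psi(ah)\ge1/2$.

For $q<0$ we have $w'>0$, so integration gives $K(0,h)-K(q,h)\ge h\varphi(h)(1-w)$.

For $q>0$ we have $w'<0$, and $\Theta=(\sqrt{1+q}-w/\sqrt{1+q})^2$ is increasing. Therefore
$$\frac{K(q,h)-K(0,h)}{h\varphi(h)}\le\Theta(q)\bigl(\Psi(h)-\Psi(ah)\bigr)-(1-w).$$
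Using $a=w^2/(1+q)$ and $aw^2=1-q$, we find
$$\Theta=2(1-w)+a(1-w^2)\le2(1+a)(1-w).$$
Concavity of $\Psi$ on $[0,\infty)$ gives $\Psi(h)-\Psi(ah)\le(1-a)(\Psi(h)-\frac12)$. So the right side above is at most $-2(1-w)(1-\Psi(h))$.

In both cases the claim follows from $1-w\ge q^2/4$ and $1-\Psi(h)\le1/2$. ∎

Let $\rho(q)\le\sqrt d\,r^{d-3}$ be the density of a coordinate of a uniform unit vector in $\mathbb R^d$.

**Lemma 3.2.** *Let $S,T$ be $d$-sets with $|S\cap T|=k<d$, and put $j=d-k$. On the event that both are facets, $(q,h,h')=(u_S\cdot u_T,h_S,h_T)$ has density $C_d^2\rho(q)B_kJ_k$. Here, with $b=(h'-qh)/r$ and $b'=(h-qh')/r$,*
$$B_k=\varphi_q(h,h')^k\,\bigl[\varphi(h)\Psi(b)\varphi(h')\Psi(b')\bigr]^j\,\Psi_q(h,h')^{n-d-j},$$
$$0\le J_k\le\frac{\sqrt{Y(b)Y(b')}}{\bar\chi_{d-1}^2}\prod_{i=\max(j-1,1)}^{d-2}\frac i{\bar\chi_i^2},\qquad Y(b)=kb^2+j(1-b\,m(b)).$$
*In the affine model the density is at most the same expression with the factors $\Psi,\Psi_q$ deleted and with $Y(b)=kb^2+j$. In both models $J_k\le C\sqrt d/r^2$ for $h,h'\in I$.*

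*Proof.* The two oriented hyperplanes are a zero of the Gaussian field
$$(u,h,v,h')\mapsto\bigl((u\cdot A_i-h)_{i\in S},\ (v\cdot A_i-h')_{i\in T}\bigr),$$
defined for unit vectors $u\ne\pm v$. We use the Kac–Rice formula [AW09, Chapter 6]: the expected weighted number of zeros is the integral of the density of the field at $0$ times the conditional expectation of the weight times the absolute Jacobian. Since the field is linear in $A$, this is a case of the coarea formula and holds for every nonnegative measurable weight.

The density at $0$ times the conditional probability that all the other points lie beneath each hyperplane is $B_k$. The Jacobian is $D_SD_T$, where $D_S$ is the absolute determinant with rows $(1,\text{coordinates of }A_i\text{ in }u^\perp)$, $i\in S$. Since $C_d=|\mathcal S^{d-1}|\sqrt d\prod_{i<d}\bar\chi_i$, the formula holds with
$$J_k=\frac{\mathbb E[D_SD_T\mid\text{the equalities and inequalities}]}{d\prod_{i<d}\bar\chi_i^2}.$$

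Let $y_i=A_i\cdot(v-qu)/r$ for $i\in S$. Under the conditioning, $y_i=b$ on $S\cap T$, and the other $y_i$ are standard Gaussians conditioned to be less than $b$. So $\mathbb E\|y\|^2=Y(b)$.

The components of the points in $\{u,v\}^\perp$ form a $(d-2)\times n$ standard Gaussian matrix $\Xi$, independent of $y$ and of its analogue for $T$. If $e_1,\dots,e_{d-2}$ is an orthonormal basis of $\{\mathbf 1,y\}^\perp\subseteq\mathbb R^S$, then
$$D_S\le\sqrt d\,\|y\|\,|\det(\Xi e_1,\dots,\Xi e_{d-2})|.$$
By Gram–Schmidt, this determinant is a product of independent variables $\chi_{d-2},\dots,\chi_1$.

Choose the last $(j-2)_+$ basis vectors to be supported on $S\setminus T$, and do likewise for $T$. The corresponding Gram–Schmidt factors are then independent of all other factors in both determinants. Cauchy–Schwarz applied to the remaining factors gives the bound on $J_k$.

In the affine model we omit the inequalities. The last claim follows from $Y(b)\le Cd(1+b^2)$ and $\prod_{i\le d}i/\bar\chi_i^2=O(\sqrt d)$. ∎

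**Proposition 3.3.** *In each model, with sums over ordered pairs of distinct regular walls and $q=u_S\cdot u_T$,*
$$\text{(a)}\quad\mathbb E\sum_{|q|\le q_0}1\le(1+o(1))W^2,\qquad\qquad\text{(b)}\quad\mathbb E\sum_{|q|>q_0}\frac1r\le e^{-cn^{1/5}}W^2.$$

*Proof.* Suppose that two distinct regular walls share an index $i$, and take $i'\in T\setminus S$. Since $A_{i'}-A_i\perp u_T$,
$$\gamma\le|u_S\cdot(A_{i'}-A_i)|\le2r\max_l\|A_l\|.$$
Put $r_0=\gamma/(2n)$. Intersecting pairs with $r<r_0$ contribute to (b) at most
$$4^n\,\mathbb E\bigl[2\gamma^{-1}\max_l\|A_l\|;\ \max_l\|A_l\|>n\bigr]=o(1),$$
and we discard them.

**Affine and linear models.** Part (a) is trivial, since there are exactly $W$ walls. For (b), let $j=|S\setminus T|$. For a small constant $c_0$, pairs with $j\le c_0n$ form an exponentially small fraction of all pairs, and they have $1/r\le1/r_0$.

For $j>c_0n$, the density of $q$ for regular pairs is at most $n^Cr^{j-5}$. In the affine model this follows from Lemma 3.2 and $\varphi_q\le1/(2\pi r)$. In the linear model it holds because, given the shared points, the two normals are independent and uniform in a space of dimension $j+1$. Integrating $n^Cr^{j-6}$ over $|q|>q_0$ proves (b).

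**Facet model, part (b).** Disjoint pairs with $r<r_0$ contribute at most $e^{Cn}r_0^{d-6}=o(1)$, by Lemma 3.2. So assume $r\ge r_0$.

The function $B_k$ is log-concave and symmetric in $(h,h')$. It is therefore at most its value at $(\bar h,\bar h)$, where $\bar h=(h+h')/2\in I$. The number of pairs with overlap $k$ is a multinomial coefficient, and the multinomial theorem gives
$$\sum_k\frac{n!}{k!\,j!\,j!\,(n-d-j)!}\,r^d\,B_k(q,\bar h,\bar h)\le\bar h^{2(d-n)}K(q,\bar h)^n.$$
By Lemma 3.1, the right side is at most $\bigl(Z(\bar h)^n\bar h^{d-n}\bigr)^2e^{-cnq^2}$.

The derivative of $n\log Z(h)-(n-d)\log h$ vanishes at $t$. Thus replacing $\bar h$ by $t$ costs a factor of at most $e^{C\log^2n}$. By Lemma 3.2 and (3), the contribution to (b) is at most $e^{C\log^2n-cnq_0^2}\bar f^2$, as required.

**Facet model, part (a).** Let $p_k=\binom dk\binom{n-d}{d-k}/\binom nd$ and $Q_k=B_k(q,h,h')/B_k(0,h,h')$. By Lemma 3.2, the expectation in (a) divided by $\bar f^2$ is at most
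$$\int_{|q|\le q_0}\int_{I\times I}\rho(q)\,g(h)g(h')\sum_{k<d}p_kQ_kJ_k\ dh\,dh'\,dq.\tag{5}$$
All estimates below are uniform on this domain.

For $\alpha\in\{0,1\}$, let $\mu_\alpha(h)$ and $\nu_\alpha(h)$ be the means of $X$ and $X^2-1$, where $X=h$ if $\alpha=1$ and $X$ is a standard Gaussian conditioned on $X<h$ if $\alpha=0$. Thus
$$\mu_1=h,\qquad\mu_0=-m(h),\qquad\nu_1=h^2-1,\qquad\nu_0=-h\,m(h).$$
Put $\delta_1=d/n$ and $\delta_0=1-d/n$. At $h=t$, equation (1) gives
$$\sum_\alpha\delta_\alpha\mu_\alpha=0,\qquad\sum_\alpha\delta_\alpha\nu_\alpha=-\delta_1,\qquad\sum_\alpha\delta_\alpha\mu_\alpha^2=\theta:=\frac{\delta_1t^2}{\delta_0},\qquad\mu_1-\mu_0=\frac t{\delta_0}.$$

The ratio $Q_k$ has one factor for each point, according to its type $(\alpha,\alpha')$, which records membership in $S$ and in $T$. We have
$$\frac{\varphi_q(x,y)}{\varphi(x)\varphi(y)}=1+qxy+\frac{q^2}2(x^2-1)(y^2-1)+\cdots,$$
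so the logarithm of that factor is
$$q\,\mu_\alpha(h)\mu_{\alpha'}(h')+\frac{q^2}2\bigl[\nu_\alpha(h)\nu_{\alpha'}(h')-\mu_\alpha(h)^2\mu_{\alpha'}(h')^2\bigr]+O(|q|^3).$$
With $\bar k=d^2/n$, the number of points of this type is $n\delta_\alpha\delta_{\alpha'}+(-1)^{\alpha+\alpha'}(k-\bar k)$. Summing, and using $nq_0^3=o(1)$,
$$\log Q_k=\frac{nq^2}2(\delta_1^2-\theta^2)+(k-\bar k)\xi+o(1),$$
where $\xi=qt^2/\delta_0^2+O(q_0^2)$ does not depend on $k$.

The hypergeometric law $(p_k)$ is the law of a sum of $d$ independent Bernoulli variables [VM82]. Its mean is $\bar k$ and its variance is $n\delta_0^2\delta_1^2+O(1)$. Hence $\sum_kp_ke^{(k-\bar k)\xi}=e^{nq^2\theta^2/2+o(1)}$, and
$$\sum_kp_kQ_k=e^{d\delta_1q^2/2+o(1)}.$$

By Cauchy–Schwarz and Hoeffding's inequality, the terms with $|k-\bar k|>n^{3/4}$ contribute at most $e^{Cn^{1/5}-c\sqrt n}$ to (5). For the other terms, $k/d\to\delta$ and $b,b'=t+o(1)$, so $Y(b)/d$ and $Y(b')/d$ tend to $1-\delta$. Lemma 3.2 then gives
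$$J_k\le(1+o(1))(1-\delta)\sqrt{d/j}=(1+o(1))\sqrt{1-\delta}.$$
Finally, $\rho(q)\sim\sqrt{d/2\pi}\,e^{-dq^2/2}$ on the domain. So (5) is at most
$$(1+o(1))\sqrt{1-\delta}\int_{\mathbb R}\sqrt{d/2\pi}\,e^{-d(1-\delta_1)q^2/2}\,dq=1+o(1).\qquad∎$$

## 4 Conditioning of random matrices

In this section we find the limit law of the smallest singular value over a family of square matrices attached to each model. The linear model gives Theorem 1.2. The other two are used in Section 5.

### 4.1 Nearly singular subsets

Let $|R|=d'+1$, so that $M_R$ is $d\times d$. Let $\sigma_R\le\sigma_R'$ be its two smallest singular values. Choose unit singular vectors with $M_R\lambda_R=\sigma_Ru_R$, and regard $\lambda_R$ as a vector in $\mathbb R^n$. Let $h_R$ be the inner product of $u_R$ with the centroid of $A_R$, except that $h_R=0$ in the linear model. Then
$$u_R\cdot A_i=h_R+\sigma_R\lambda_{R,i}\qquad(i\in R).$$

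In the facet model, call $R$ *admissible* if, for one choice of the common sign of $(u_R,\lambda_R)$, we have $u_R\cdot A_i<h_R$ for all $i\notin R$. We then use that sign. In the other models every $R$ is admissible and the sign is random.

With a random sign, $h_R$ and the numbers $u_R\cdot A_i$, $i\notin R$, are independent of $M_R$. So conditioning on admissibility does not change the law of the singular values. It also leaves $\lambda_R$ independent of them and uniform on the unit sphere of the domain.

Let $\Lambda$ be $\sqrt d$ times the expected number of admissible sets. Let $W'$ be the expected number of walls for $n-1$ points. Passing from $n$ to $n-1$ changes $t,\gamma,q_0$ by factors $1+O(1/n)$, which is immaterial below. We claim that
$$nW'\varphi(t)\sim\Lambda\sqrt{d/2\pi},\qquad\text{and in the facet model}\qquad\Lambda\sqrt{d/2\pi}\sim t\,d\,\bar f.\tag{6}$$
For the affine and linear models this is an identity between binomial coefficients. For the facet model, let $\tilde g$ be the density $g$ for $n-1$ points. Since $h_R\sim N(0,1/(d+1))$ before conditioning,
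$$\frac\Lambda{\sqrt d}=\frac{nW'}{\sqrt{d(d+1)}}\int e^{-h^2/2}\tilde g(h)\,dh,\qquad\bar f=\frac{nW'}{n-d}\int\Psi(h)\tilde g(h)\,dh.$$
Now (6) follows from (1) and the concentration of $\tilde g$ at $t$. In particular $\Lambda\ge e^{cn}$.

Call $R$ *thin* if it is admissible and $\sigma_R\le n^2/\Lambda$. By Lemma 2.1,
$$\text{the points }\Lambda\sigma_R\ (R\text{ thin})\text{ have intensity between }1-o(1)\text{ and }1\text{ on }[0,n^2].\tag{7}$$
Call $(S,i)$ a *close pair* if $S$ is a wall for the points other than $A_i$ and $\operatorname{dist}(A_i,H_S)\le n^5/\Lambda$.

**Lemma 4.1.** *The following hold w.h.p.*

1. *Every thin $R$ has $\sigma'_R\ge\gamma$. In the facet model it also has $u_R\cdot A_i\le h_R-\gamma$ for all $i\notin R$.*
2. *For every close pair $(S,i)$, the wall $S$ is regular for the points other than $A_i$, the set $R=S\cup\{i\}$ is admissible, and*
$$\operatorname{dist}(A_i,H_S)=(1+\text{tiny})\,\sigma_R/|\lambda_{R,i}|.$$
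*In the facet model, $A_i$ lies beneath $H_S$ if and only if $\lambda_{R,i}<0$.*
3. *If $R$ is thin, $i\in R$ and $\sigma_R/|\lambda_{R,i}|\le n^4/\Lambda$, then $(R\setminus\{i\},i)$ is a close pair.*
4. *Distinct thin sets satisfy $|(\lambda_R\cdot\lambda_{R'})(u_R\cdot u_{R'})|\le2q_0$.*

*Proof.* The expected number of thin sets violating part 1 is $O(n^3\gamma)$. For $\sigma_R'$ this is Lemma 2.1. For the second condition, note that given admissibility, $h_R\ge0$ except with exponentially small probability. Each other point is then within $\gamma$ of the hyperplane with probability at most $\gamma$.

The point $A_i$ is independent of the other points. So by (4) and (6), the expected number of close pairs whose wall is not regular is $O(n\cdot n^{-9}W'\cdot n^5/\Lambda)=o(1)$. For a regular wall $S$ and $R=S\cup\{i\}$, interlacing gives $\sigma'_R\ge\sigma_{\min}(M_S)\ge\gamma$.

Now let $R=S\cup\{i\}$ be any set with $\sigma_R'\ge\gamma$. Let $v$ be the vector for which $M_R^Tv$ is the projection of $e_i$ onto the domain of $M_R$. Then $v$ is normal to $H_S$, and $v\cdot A_i$ exceeds the value of $v$ on $H_S$ by $1$. The singular value decomposition gives
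$$\operatorname{dist}(A_i,H_S)=\frac1{\|v\|},\qquad v=\frac{\lambda_{R,i}}{\sigma_R}u_R+v',\qquad v'\perp u_R,\quad\|v'\|\le\frac1\gamma.$$
If either the distance or $\sigma_R/|\lambda_{R,i}|$ is tiny, their ratio is $1+\text{tiny}$. Moreover, $(u_S,h_S)$ then differs from $\pm(u_R,h_R)$ by a tiny amount, because $\|A\|\le n$. In the facet model the points outside $R$ are at least $\gamma$ beneath one of the two hyperplanes, so they are beneath the other. This proves parts 2 and 3.

For part 4, consider triples $(i,S,T)$ where $(S,i)$ and $(T,i)$ are distinct close pairs with regular walls and $|u_S\cdot u_T|>q_0$. Since $\varphi_q\le1/(2\pi r)$, Proposition 3.3(b) bounds their expected number by $n(n^5/\Lambda)^2e^{-cn^{1/5}}W'^2=o(1)$.

If $|\lambda_R\cdot\lambda_{R'}|\le1/n$ there is nothing to prove. Otherwise some $i$ has $|\lambda_{R,i}|,|\lambda_{R',i}|\ge n^{-2}$. Part 3 gives two close pairs with this $i$, so $|u_R\cdot u_{R'}|\le2q_0$. ∎

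### 4.2 A law of large numbers

For $\omega\ge1$ and $\psi\in L^1(0,\infty)$, put
$$X_\omega(\psi)=\frac1\omega\sum_{R\text{ thin}}\psi(\Lambda\sigma_R/\omega).$$
By (7), $\mathbb E|X_\omega(\psi)|\le\|\psi\|_1$.

**Lemma 4.2.** *For every $\psi\in L^1(0,\infty)$, $X_\omega(\psi)\to\int_0^\infty\psi$ in probability, as first $n\to\infty$ and then $\omega\to\infty$.*

*Proof.* We first treat $\psi_0(x)=2(1-\Psi(x))$, whose integral is $\sqrt{2/\pi}$.

Let $\epsilon=\omega\sqrt d/\Lambda$. Let $N_i$ count the regular walls of the points other than $A_i$ whose hyperplanes pass within $\epsilon$ of $A_i$. By (4) and (6),
$$\mathbb EN_i\sim2\epsilon\varphi(t)W'\sim(d/n)\,\omega\sqrt{2/\pi}.$$
Given the other points, two such walls are both counted with probability $(1+o(1))(2\epsilon\varphi(t))^2$ if $|q|\le q_0$, and with probability at most $\epsilon^2/r$ in general. Proposition 3.3 gives $\operatorname{Var}N_i\le\omega+o(1)$.

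Hence $N=\sum_iN_i$ has standard deviation at most $n(\sqrt\omega+o(1))$. It follows that $N/((d'+1)\omega)\to\sqrt{2/\pi}$ in the stated sense.

Let $\psi_R(x)$ be the fraction of $i\in R$ with $\sqrt d\,|\lambda_{R,i}|\ge x$. By parts 2 and 3 of Lemma 4.1, w.h.p. $N/((d'+1)\omega)$ lies between the two sums
$$\frac1\omega\sum_{R\text{ thin}}\psi_R\bigl((1\pm1/n)\Lambda\sigma_R/\omega\bigr).$$
Represent $\lambda_R$ as a normalized Gaussian vector in its domain. Then $\psi_R(x)\to\psi_0(x)$ in probability for each $x$, and $\mathbb E\int\psi_R\to\int\psi_0$. Scheffé's lemma gives $\mathbb E\|\psi_R-\psi_0\|_1\to0$. By (7) and the independence of $\lambda_R$, both sums differ from $X_\omega(\psi_0)$ by $o(1)$ in mean. This proves the lemma for $\psi_0$.

The functions for which the lemma holds form a closed subspace of $L^1(0,\infty)$ that is invariant under dilations. Suppose that $\phi\in L^\infty$ satisfies $\int\phi(x)\psi_0(ax)\,dx=0$ for all $a>0$. Differentiating in $a$ gives $\int\phi(x)\,xe^{-a^2x^2/2}\,dx=0$, so $\phi=0$ by uniqueness of the Laplace transform. By the Hahn–Banach theorem, the subspace is all of $L^1$. ∎

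### 4.3 The limit law

**Proposition 4.3.** *In each model, $\Lambda\min_{R\text{ admissible}}\sigma_R\Rightarrow E$.*

*Proof.* Fix $x>0$ and $\omega\ge1$, and let $\tau=\omega/\Lambda$. Let $G$ be an independent copy of $A$, and put
$$\tilde A=\sqrt{1-\tau^2}\,A+\tau G.$$
Then $\tilde A$ has the law of $A$. We use tildes for quantities defined from $\tilde A$. W.h.p. $\|\tilde A-A\|\le2n\tau$ and Lemma 4.1 holds for both matrices.

Suppose $R$ is thin for $A$. Then $\|M_R^T\tilde u_R\|$ is tiny, and $\sigma'_R\ge\gamma$ forces $\tilde u_R=\pm u_R+\text{tiny}$. By Lemma 4.1(1), $R$ is admissible for $\tilde A$. The same holds with the roles reversed. In particular, a set admissible for $\tilde A$ with $\tilde\sigma_R\le x/\Lambda$ is thin for $A$, since $x+2n\omega\le n^2$.

For thin $R$, let $\zeta_R=u_R^TG\lambda_R$, and write $\tilde M_R$ in the singular bases of $M_R$. The entry corresponding to $\sigma_R$ is $\sigma_R+\tau\zeta_R+O(\tau^2)$. The rest of its row and column has norm $O(n\tau)$. The complementary block has least singular value at least $\gamma/2$.

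Block elimination, using matrices $I+O(n\tau/\gamma)$, changes that entry by $O(n^2\tau^2/\gamma)$. Hence
$$\Lambda\tilde\sigma_R=|\Lambda\sigma_R+\omega\zeta_R|+\text{tiny}.\tag{8}$$

Given $A$, the $\zeta_R$ are jointly Gaussian with mean zero and covariances $(\lambda_R\cdot\lambda_{R'})(u_R\cdot u_{R'})$. By (7), w.h.p. they all have absolute value at most $\frac12\log n$. So only the sets in
$$\mathcal I=\{R\text{ thin}:\Lambda\sigma_R\le\omega\log n\}$$
can make (8) at most $x$. Again by (7), w.h.p. $|\mathcal I|\le\log^2n$.

By Lemma 4.1(4), the covariance matrix of $(\zeta_R)_{R\in\mathcal I}$ is within $2q_0\log^2n$ of the identity in Frobenius norm. By Pinsker's inequality, this vector is within $o(1)$ of a standard Gaussian vector in total variation. Therefore
$$\mathbb P\bigl(\Lambda\min\tilde\sigma_R>x\bigr)=\mathbb E\prod_{R\in\mathcal I}(1-p_R)+o(1),\qquad p_R=\frac1\omega\int_{-x}^x\varphi\Bigl(\frac{\Lambda\sigma_R+y}\omega\Bigr)dy,$$
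where the minimum is over sets admissible for $\tilde A$.

Each $p_R$ is at most $x/\omega$. By (7), the sum of $p_R$ over thin sets outside $\mathcal I$ is $o(1)$ in mean. As $\omega\to\infty$, the function $s\mapsto\int_{-x}^x\varphi(s+y/\omega)\,dy$ tends to $2x\varphi$ in $L^1(0,\infty)$. Lemma 4.2 gives $\sum_{\mathcal I}p_R\to x$, so the product tends to $e^{-x}$ in probability, as $n\to\infty$ and then $\omega\to\infty$. The left side does not depend on $\omega$, so it converges to $e^{-x}$. ∎

*Proof of Theorem 1.2.* In the linear model, $M_R=A_R$ and $\Lambda=\sqrt d\binom nd$. Apply Proposition 4.3. ∎

## 5 On the conditioning of random polytopes

In this section we express the three condition measures through thin sets. In the facet and affine models, put
$$\ell_R=\tfrac12\|\lambda_R\|_1,\qquad\ell_R'=\max_i(-\lambda_{R,i}).$$
Since $\lambda_R$ is a unit vector with zero sum, $\ell_R\ge1/2$ and $\ell_R'\ge1/(2n)$.

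**Lemma 5.1.** *With minima over thin sets, w.h.p.*
$$\operatorname{vf}(P)=(1+o(1))\min\frac{\sigma_R}{\ell'_R},\qquad\Phi(P)=(1+o(1))\min\frac{\sigma_R}{\ell_R}$$
*in the facet model, and $\operatorname{minwidth}(A)=(1+o(1))\min\sigma_R/\ell_R$ in the affine model.*

*Proof.* We assume the conclusions of Lemma 4.1 and that some thin set has $\sigma_R\le\log n/\Lambda$. We also assume that all $n$ points are vertices. This holds w.h.p. because $\|A_i\|^2>A_i\cdot A_k$ for all $i\ne k$. Almost surely $P$ is simplicial.

Since $\sigma_R'\ge\gamma$, for thin $R$ and $\beta$ in the domain of $M_R$,
$$\text{if }\|\beta\|_1=2\text{ and }M_R\beta\text{ is tiny, then }\beta=\pm\lambda_R/\ell_R+\text{tiny}.\tag{9}$$

**Upper bounds on $\operatorname{vf}$ and $\Phi$.** Let $R$ be thin and let $i$ attain $\ell'_R$. By parts 2 and 3 of Lemma 4.1, $S=R\setminus\{i\}$ is a facet of $P$, and $\operatorname{vf}(P)\le(1+o(1))\sigma_R/\ell_R'$.

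The points with $\lambda_{R,k}>0$ span a face of this facet. The positive and negative parts of $\lambda_R/\ell_R$ are probability vectors. They give a point of that face and a convex combination of other vertices, at distance $\sigma_R/\ell_R$ from each other. So $\Phi(P)\le\sigma_R/\ell_R$.

In particular, $\operatorname{vf}(P)\le3n\log n/\Lambda$ and $\Phi(P)\le2\log n/\Lambda$.

**Lower bound on $\operatorname{vf}$.** A facet $S$ and vertex $A_i$ attaining $\operatorname{vf}(P)$ form a close pair. By Lemma 4.1(2), $R=S\cup\{i\}$ is thin and $\lambda_{R,i}<0$. Hence $\operatorname{vf}(P)\ge(1-o(1))\sigma_R/\ell'_R$.

**Lower bound on $\Phi$.** Let $F$ be a face attaining $\Phi(P)$. Write $\Phi(P)=\|A\beta\|$, where the positive part of $\beta$ is a probability vector on $F$ and its negative part is a probability vector off $F$. By Carathéodory's theorem we may assume that $\beta_i\le-1/(d+1)$ for some $i$.

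Since $F$ is the intersection of the facets containing it, some facet $S\supseteq F$ omits $i$. Taking the inner product with $u_S$ gives
$$\Phi(P)\ge\sum_{k\notin S}|\beta_k|\operatorname{dist}(A_k,H_S).\tag{10}$$
Thus $\operatorname{dist}(A_i,H_S)\le(d+1)\Phi(P)$. So $(S,i)$ is a close pair and $R=S\cup\{i\}$ is thin.

Regularity of $S$ and (10) show that $\sum_{k\notin R}|\beta_k|\le\Phi(P)/\gamma$, which is tiny. Move this weight to coordinate $i$ and apply (9). As $|\beta_i|\ge1/(d+1)$, we get $|\beta_i|=(1+o(1))|\lambda_{R,i}|/\ell_R$. The term $k=i$ in (10) and Lemma 4.1(2) now give $\Phi(P)\ge(1-o(1))\sigma_R/\ell_R$.

**Minwidth.** The width of a convex set $Q$ is the inradius of $Q-Q$ in its span. So for affinely independent $A_R$,
$$\operatorname{width}(A_R)=\min\Bigl\{\|M_R\beta\|:\ \sum_i\beta_i=0,\ \|\beta\|_1=2\Bigr\}.$$
This does not increase when $R$ is enlarged up to size $d+1$. A larger set contains a full-dimensional simplex, whose width is no greater. Hence the minwidth is attained with $|R|=d+1$.

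For such $R$, the width lies between $2\sigma_R/\sqrt{d+1}$ and $\sigma_R/\ell_R$. So the minimizing set is thin. By (9), its minimizing $\beta$ satisfies $\|M_R\beta\|\ge\sigma_R\|\beta\|=(1-o(1))\sigma_R/\ell_R$. ∎

We can now prove the main theorem.

*Proof of Theorem 1.1.* By (4) and Proposition 3.3, the number of regular facets has mean $(1+o(1))\bar f$ and variance $o(\bar f^2)$. The number of other facets has mean $o(\bar f)$. This proves part 1.

Let $U_R$ be either $\sqrt{2\pi/d}\,\ell_R$ or $\sqrt{d/(2\log d)}\,\ell'_R$. The Gaussian representation of $\lambda_R$ shows that $U_R\to1$ in $L^1$.

Fix $x,\epsilon>0$. By (7) and independence, the expected number of thin sets with $|U_R-1|>\epsilon$ and $\Lambda\sigma_R\le x\max(1,U_R)$ is at most
$$x\,\mathbb E\bigl[\max(1,U_R);\ |U_R-1|>\epsilon\bigr]\to0.$$
Since $\Lambda\min\sigma_R$ is tight, the ratio of $\min(\sigma_R/U_R)$ to $\min\sigma_R$ tends to $1$ in probability.

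Lemma 5.1 and Proposition 4.3 now give, in the facet model,
$$\bigl(\Lambda\sqrt{d/2\pi}\;\Phi(P),\ \ \Lambda\sqrt{2\log d/d}\,\operatorname{vf}(P)\bigr)\Rightarrow(E,E).$$
By (6) this is part 2. In the affine model they give $\Lambda\sqrt{d/2\pi}\,\operatorname{minwidth}(A)\Rightarrow E$ with $\Lambda=\sqrt d\binom n{d+1}$, which is part 3. ∎

## 6 On the smoothed complexity of FWMs on general polytopes

In this section we prove Theorem 1.3 by bounding the conditioning only near the optimum. Local conditioning appears in [GM86, PR19, G20]. Our bound on it is a gap argument in the style of Beier and Vöcking [BV06]. The progress estimates for one step follow [LJ15] and, for Wolfe's method, resemble those of [CJK14].

We adopt the notation of Theorem 1.3. Let $x^*$ minimize $f$ on $P$, and put
$$D=\operatorname{diam}(P),\qquad\varkappa=L/\mu,\qquad\epsilon=\frac{\eta\sigma}{9nd}.$$

**Lemma 6.1.** *With probability at least $1-\eta$ we have $\epsilon\le D$, and the following holds with $w=\epsilon^3/(9\varkappa^{3/2}D^2)$. For every probability vector $\beta$ there is a probability vector $\beta^*$ with*
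$$A\beta^*=x^*,\qquad\tfrac12\|\beta-\beta^*\|_1\le\|A\beta-x^*\|/w.$$

*Proof.* Let $z$ be the unconstrained minimizer of $f$. The average of the $n$ noise vectors is $N(0,\sigma^2I/n)$ and is independent of their deviations from that average. Every convex body has Gaussian surface area at most $4d^{1/4}$ [B93]. Integrating over parallel bodies gives
$$\mathbb P(\operatorname{dist}(z,\partial P)\le\epsilon)\le8d^{1/4}\sqrt n\,\epsilon/\sigma.$$

Let $x_{-i}$ minimize $f$ on the convex hull of the points other than $A_i$. When $x_{-i}\ne z$, let $u_i$ be the normalized gradient there, and put $g_i=u_i\cdot(A_i-x_{-i})$. Given the other points, $g_i$ is Gaussian with variance $\sigma^2$. So with probability at least $1-\eta$, we have $\operatorname{dist}(z,\partial P)>\epsilon$ and $|g_i|>\epsilon$ whenever $g_i$ is defined. Assume this, and let $x=A\beta$.

**Case 1: $z\in P$.** Then $P$ contains the ball of radius $\epsilon$ about $x^*=z$, so $\epsilon\le D$. Extending the segment from $x$ through $x^*$, we can write $x^*=(1-\theta)x+\theta y$ with $y\in P$ and $\theta\le\|x-x^*\|/\epsilon$. Mixing $\beta$ with weights for $y$ gives $\beta^*$, since $w\le\epsilon$.

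**Case 2: $z\notin P$.** Then $\|\nabla f\|\ge\mu\epsilon$ on $P$, and $\epsilon<|g_i|\le D$. Let $u$ be the normalized gradient at $x^*$, and let $F=\{i:u\cdot(A_i-x^*)=0\}$. Optimality gives $x^*\in\operatorname{conv}A_F$. For $i\notin F$ we therefore have $x_{-i}=x^*$, and so
$$u\cdot(A_i-x^*)>\epsilon\qquad(i\notin F).\tag{11}$$

Let $i\in F$ and $y\in\operatorname{conv}A_{F\setminus\{i\}}$. Then $f(x_{-i})\le f(y)\le f^*+L\|y-x^*\|^2/2$. By strong convexity, $e:=\|x_{-i}-x^*\|\le\sqrt\varkappa\,\|y-x^*\|$. Also $\|u_i-u\|\le2\varkappa e/\epsilon$, so
$$\epsilon<|g_i|\le|(u_i-u)\cdot(A_i-x^*)|+e\le3\varkappa De/\epsilon.$$
Hence
$$\operatorname{dist}\bigl(x^*,\operatorname{conv}A_{F\setminus\{i\}}\bigr)\ge\rho_0:=\frac{\epsilon^2}{3\varkappa^{3/2}D}\qquad(i\in F).\tag{12}$$
Thus $\operatorname{conv}A_F$ contains the ball of radius $\rho_0$ about $x^*$ in its affine hull.

By (11), $\beta$ has weight at most $\|x-x^*\|/\epsilon$ outside $F$. Moving this weight into $F$ gives a point within $2D\|x-x^*\|/\epsilon$ of $x^*$. Now apply the argument of Case 1 inside $\operatorname{conv}A_F$. The total weight moved is at most $3D\|x-x^*\|/(\epsilon\rho_0)=\|x-x^*\|/w$. ∎

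We recall Wolfe's method [W76]. A *corral* is an affinely independent set $A_C$ such that the minimum norm point $x$ of its affine hull lies in the relative interior of its convex hull. The method starts from the $A_i$ of least norm. While $x$ is not optimal, a *major cycle* adds an index $s$ minimizing $x\cdot A_s$. It then repeatedly moves towards the minimum norm point of the current affine hull, deleting a point on reaching the boundary of the current convex hull. After at most $d+1$ moves it reaches a corral whose point has strictly smaller norm.

*Proof of Theorem 1.3.* With probability at least $1-\eta$, all points have norm at most $R=1+\sigma(\sqrt d+\sqrt{2\log(n/\eta)})$. Assume this and the event in the proof of Lemma 6.1. Then $D\le2R$, so $D/w$ is bounded by a polynomial in $n,d,1/\sigma,1/\eta,\varkappa$.

At $x=A\beta$, let $\Delta=f(x)-f^*$ and $G=\nabla f(x)\cdot(A_v-A_s)$, with $s,v$ as in Section 1. The positive part of $\beta-\beta^*$ is supported where $\beta_i>0$. Hence $\nabla f(x)\cdot(x-x^*)\le G\|x-x^*\|/w$, and strong convexity gives
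$$\Delta\le\frac{G\|x-x^*\|}w-\frac\mu2\|x-x^*\|^2\le\frac{G^2}{2\mu w^2}.\tag{13}$$

**Away-step method.** The chosen direction has length at most $D$ and directional derivative at most $-G/2$. If the line search is not stopped by the constraint, $f$ decreases by at least $G^2/(8LD^2)$. By (13) this is at least $\kappa\Delta$, where $\kappa=\mu w^2/(4LD^2)\le1/4$.

In a step towards $A_s$ the directional derivative is also at most $-\Delta$. So even if this step is stopped by the constraint, $f$ decreases by at least $\min(\kappa\Delta,\Delta/2)=\kappa\Delta$.

Each remaining step removes a point from the support of $\beta$ and does not increase $f$. Only steps towards $A_s$ add points, so at most half of the first $k$ steps are of this last kind. This proves part 1.

**Wolfe's method.** Here $f=\|x\|^2/2$ and $\mu=L=1$. Consider a major cycle from $(C,x)$ to $(C',x')$. Since $\|x'\|<\|x\|$, the set $C'$ contains $s$. By the choice of starting point, it also contains some $v\in C$. Then $G=x\cdot(A_v-A_s)$ and $x'\cdot(A_v-A_s)=0$, so $G\le D\|x-x'\|$.

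Each move goes towards the minimum norm point of an affine space containing the current point. It therefore lowers the squared norm by at least the squared length of the move. By Cauchy–Schwarz and (13),
$$f(x)-f(x')\ge\frac{\|x-x'\|^2}{2(d+1)}\ge\frac{w^2}{(d+1)D^2}\,\Delta.$$

Initially $\Delta\le R^2/2$. It remains to bound $\Delta\ge\|x-x^*\|^2/2$ from below at corrals with $x\ne x^*$.

Suppose first that $0\notin P$. If $C\subseteq F$, then $C\ne F$, and (12) gives $\|x-x^*\|\ge\rho_0$. Otherwise take $i\in C\setminus F$. Subtracting $x\cdot(A_i-x)=0$ from $x^*\cdot(A_i-x^*)>\epsilon\|x^*\|$ gives
$$\epsilon\|x^*\|\le(D+\|x^*\|)\,\|x-x^*\|.$$
Since $\|x^*\|\ge\epsilon$, again $\|x-x^*\|\ge\rho_0$.

Suppose next that $0\in P$. A corral with $x\ne0$ has at most $d$ points. For a fixed set $C$ of this size, conditioning on everything but its centroid shows that $\mathbb P(\operatorname{dist}(0,\operatorname{aff}A_C)\le a)\le a\sqrt d/\sigma$. By a union bound, with probability at least $1-\eta$ all such corrals have $\|x\|\ge\eta\sigma2^{-n}/\sqrt d$.

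In both cases, the logarithm of the ratio of the initial $\Delta$ to the least positive $\Delta$ at a corral is polynomially bounded. Hence so is the number of major cycles, and each has at most $d+1$ moves. Replacing $\eta$ by $\eta/3$ completes the proof. ∎
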